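\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bO}{\mathbf\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm d}

\title{The number of entries in a multiplication table of arbitrary dimension and shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the distinct products $n_1\cdots n_{k+1}$ with $n_j\le N_j$, where $N_1\le\dots\le N_{k+1}$. For $k\le5$ the order of magnitude is known from work of Ford and Koukoulopoulos. For $k\ge6$ even the power of the logarithm was known only under a restriction on the sides. We find the count for every $k$ and all sides, up to a bounded power of $\log\log N_k$, and we find its exact order under a non-degeneracy condition. The proof treats the factorisations of an integer as a branching population which has to survive every bottleneck.
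\end{abstract}

\section{Introduction and heuristics}

\subsection{The problem}

Fix $k\ge1$ and real numbers $16\le N_1\le\dots\le N_{k+1}$. The multiplication table with these sides is
\[\cA:=\{n_1\cdots n_{k+1}: n_j\in\mathbb N,\ n_j\le N_j\text{ for all }j\}.\]
We wish to compare $|\cA|$ with $X:=N_1\cdots N_{k+1}$. (Raising shorter sides to $16$ changes both by a bounded factor.) Put
\[L_0:=0,\qquad L_j:=\log\log N_j,\qquad \ell_j:=L_j-L_{j-1}\quad(1\le j\le k),\qquad L:=L_k,\]
and $Q(u):=u\log u-u+1$. Implied constants may depend on $k$.

The case $k=1$ is the multiplication table problem of Erd\H os \cite{E55,E60}, who found the exponent $\delta:=Q(1/\log2)=0.086\ldots$ for the square table. Tenenbaum \cite{T84} sharpened the estimate, and Ford \cite{F1,F2} proved that $|\cA|\asymp Xe^{-\delta L}L^{-3/2}$. Koukoulopoulos \cite{K1} found the order of magnitude for equal sides in every dimension. He then turned to unequal sides \cite{K2}. Define $\alpha_*\in(0,1)$ and $E_0$ by
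\begin{equation}\label{astar}
\sum_{i=1}^k\big(k_i^{\alpha_*}\log k_i-k_i+1\big)\ell_i=0,\qquad E_0:=\sum_{i=1}^kQ(k_i^{\alpha_*})\ell_i,\qquad\text{where }k_i:=k+2-i.
\end{equation}
We quote his result in abbreviated form, and only for comparison.

\begin{thm}[Koukoulopoulos \cite{K2}]\label{kouk}
For $2\le k\le5$, the order of $|\cA|$ is $Xe^{-E_0}$ times an explicit factor between $L^{-3/2}$ and $L^{-1/2}$. For $k\ge6$ this remains an upper bound. It is the true order if $\alpha_*$ exceeds by a fixed margin the solution $\alpha_c$ of
\begin{equation}\label{ac}
(k+1)^{\alpha_c-1}\big((k+1)\log(k+1)-2\log2\big)=k-1.
\end{equation}
\end{thm}

Koukoulopoulos explained why a real obstruction appears at $k=6$, and left the general case open. As far as we know, the quantity that should replace $E_0$ has not been found since. We determine it here for all $k$ and all sides. We also show that the power of $L$ changes when $E_0$ ceases to be correct.

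The main idea comes from the work of Berestycki, Brunet, Harris, Harris and Roberts \cite{BBHHR} on branching Brownian motion with inhomogeneous breeding. They showed that the chance of finding a particle along a path is governed by the \emph{smallest} expected population over the initial segments of that path. Typical growth is therefore found by optimising over paths with no bottleneck.

The arithmetic tools have other sources. Our use of large prime factors, of the Cauchy--Schwarz inequality and of a one-sided barrier follows Ford \cite{F1,F2} and Koukoulopoulos \cite{K1,K2}. Sorting coincidences between divisors by flags, with an entropy inequality for each flag, is an idea of Ford, Green and Koukoulopoulos \cite{FGK}. Nested exponents like ours are familiar from generalised random energy models \cite{D,BK}.

\subsection{Heuristics}

Nothing in this subsection is used as a proof. Split the primes at $N_1,\dots,N_k$. A prime in the $i$th range can divide $n_j$ only if $j\ge i$. Let us look for factorisations in which $n_j$ has $x_{ij}\ell_i$ prime factors in the $i$th range, and put $\lambda_i=\sum_jx_{ij}$. About $X\exp(-\sum_iQ(\lambda_i)\ell_i)$ integers $n\le X$ have the required totals.

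Given such an $n$, choose $n_1$, then $n_2$, and so on, with $n_j$ of size about $N_j$. The choices form a tree. Put
\[\phi(u,v):=(u+v)\log(u+v)-u\log u-v\log v.\]
The primes of $n_s$ can be selected in about $\exp\big(\sum_{i\le s}\phi(x_{is},\sum_{u>s}x_{iu})\ell_i\big)$ ways. Their product has the right size with probability about $1/\log N_s=e^{-L_s}$. So generation $j$ has mean size roughly $e^{K_j}$, where
\begin{equation}\label{Kheur}
K_j=\sum_{s\le j}\sum_{i\le s}\Big[\phi\Big(x_{is},\sum_{u>s}x_{iu}\Big)-1\Big]\ell_i .
\end{equation}

Minimising $\sum_iQ(\lambda_i)\ell_i$ subject only to $K_k\ge0$ gives $E_0$. But if $K_j$ is very negative for some $j<k$, most trees die before generation $j$, and the mean of generation $k$ comes from rare integers. Following \cite{BBHHR}, we should require $K_j\ge0$ for \emph{every} $j$. Give the $j$th constraint the Lagrange multiplier $\alpha_j-\alpha_{j+1}$. The single parameter $\alpha_*$ then becomes a non-increasing sequence, which can drop only at a generation where the tree is on the verge of extinction.

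\section{Main results}

\subsection{The size of the table}

Let $\Delta:=\{\alpha\in\mathbb R^k:1\ge\alpha_1\ge\dots\ge\alpha_k\ge0\}$. For $\alpha\in\Delta$ define
\[\lambda_{k+1}:=1,\qquad\lambda_j:=\big(1+\lambda_{j+1}^{1/\alpha_j}\big)^{\alpha_j}\quad(j=k,\dots,1),\]
with $\lambda_j:=1$ if $\alpha_j=0$. Induction gives $1\le\lambda_j\le k_j^{\alpha_j}$, so $\lambda_j$ is continuous on $\Delta$. Set
\[\cE(\alpha):=\sum_{j=1}^k\big[\alpha_jL_j-(\lambda_j-1)\ell_j\big],\qquad E:=\max_{\alpha\in\Delta}\cE(\alpha).\]

\begin{thm}\label{main}
For every $k\ge1$ there is a constant $C$ such that, uniformly in $N_1,\dots,N_{k+1}$,
\[Xe^{-E}L^{-C}\ll|\cA|\ll Xe^{-E}.\]
\end{thm}

\subsection{The optimal factorisations}

Suppose that $\alpha\in\Delta$ and $\alpha_k>0$. Starting from $W_1:=1$, put
\[w_j:=W_j\lambda_j^{-1/\alpha_j},\qquad W_{j+1}:=W_j-w_j\quad(j\le k),\qquad w_{k+1}:=W_{k+1},\]
so that $W_j=w_j+\dots+w_{k+1}$. Define
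\[c_i:=\lambda_i/W_i,\qquad x_{ij}:=c_iw_j,\qquad\phi_j:=\phi(w_j,W_{j+1}),\qquad K_j:=\sum_{s\le j}\sum_{i\le s}(c_i\phi_s-1)\ell_i .\]
This agrees with \eqref{Kheur}, and $K_0=0$. Arrays such as $(x_{ij})$ are always indexed by $1\le i\le k$, $i\le j\le k+1$. Finally let $\rho_j:=\alpha_j-\alpha_{j+1}$ for $0\le j\le k$, where $\alpha_0:=1$ and $\alpha_{k+1}:=0$.

\begin{thm}\label{opt}
The function $\cE$ has a unique maximiser. It is the only $\alpha\in\Delta$ such that
\begin{equation}\label{kkt}
0<\alpha_k\le\alpha_1<1,\qquad K_j\ge0\quad\text{and}\quad\rho_jK_j=0\quad(1\le j\le k).
\end{equation}
At this point $E=\sum_iQ(\lambda_i)\ell_i$.
\end{thm}

At $(\alpha_*,\dots,\alpha_*)$ we have $\lambda_i=k_i^{\alpha_*}$, $K_k=0$ and $\cE=E_0$. Writing out \eqref{kkt} there tells us exactly when the exponent in Theorem \ref{kouk} is correct.

\begin{cor}\label{crit}
We have $E\ge E_0$, with equality if and only if, for all $1\le j<k$,
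\[\sum_{i\le j}\Big[k_i^{\alpha_*-1}\big(k_i\log k_i-k_{j+1}\log k_{j+1}\big)-(j+1-i)\Big]\ell_i\ge0.\]
\end{cor}

From now on $\alpha$ is the maximiser unless we say otherwise. The \emph{$i$th range} is the set of primes $p>4(k+1)$ with $N_{i-1}<p\le N_i$, where $N_0:=1$. Let $\Omega_i(n)$ count the prime factors of $n$ in this range, with multiplicity.

\begin{cor}\label{anatomy}
All but $O(|\cA|/L)$ of the entries $n\in\cA$ satisfy $\Omega_i(n)=\lambda_i\ell_i+O(\sqrt{L\log L})$ for every $i\le k$.
\end{cor}

\subsection{The exact order of magnitude}

The table has \emph{shape} $\theta$, where $0<\theta_1\le\dots\le\theta_k=1$, if $\log N_j=(\log N_k)^{\theta_j}$ for $j\le k$. The quantities $\alpha$, $E/L$ and $K_j/L$ depend only on the shape. In particular $e^{-E}$ is then a fixed power of $\log N_k$.

Let $0=b_0<b_1<\dots<b_h=k$ be the indices $j$ with $\rho_j>0$. The intervals $\{b_{s-1}+1,\dots,b_s\}$, on which $\alpha_j$ is constant, are called \emph{blocks}. A shape is \emph{regular} if $\theta_1<\theta_{b_1}$ and $K_j>0$ for all $j\notin\{b_0,\dots,b_h\}$. Put
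\[\kappa:=\tfrac12\big(1+\alpha_{b_1}+\dots+\alpha_{b_{h-1}}\big).\]

\begin{thm}\label{sharp}
For tables of any fixed shape $\theta$ we have $|\cA|\ll_\theta Xe^{-E}L^{-\kappa}$. If $\theta$ is regular, then
\[|\cA|\asymp_\theta Xe^{-E}L^{-\kappa}.\]
\end{thm}

\begin{prop}\label{generic}
Let $k\ge2$. Lebesgue almost every shape with $K_1>0$ is regular. If $k\le15$, every shape has $K_1>0$.
\end{prop}

\begin{rmk}
We do not determine the power of $L$ for shapes that are not regular. It need not be $\kappa$. For equal sides $\kappa=1/2$, whereas the true power is $3/2$ by \cite{K1}.
\end{rmk}

\subsection{Explicit calculations for two side lengths}

Let $k\ge2$ and take the shape $(\vartheta,\dots,\vartheta,1)$. For $j<k$ the increments $K_j-K_{j-1}=(c_1\phi_j-1)L_1$ are strictly decreasing, by Lemma \ref{basic}(i) below. As $K_{k-1}\ge0$, we get $K_j>0$ for $0<j<k-1$, and so $\alpha_1=\dots=\alpha_{k-1}$. Hence
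\[\frac EL=\max_{1\ge u\ge v>0}\Big\{\vartheta\big[(k-1)u+1-(k-1+2^{v/u})^u\big]+v-(1-\vartheta)(2^v-1)\Big\},\]
and $E_0/L$ is the maximum over $u=v$. By the same concavity in $j$, the criterion of Corollary \ref{crit} reduces to the case $j=k-1$. This reads $\alpha_*\ge\alpha_c$, with $\alpha_c$ as in \eqref{ac}.
\begin{itemize}
\item For $k=6$ we have $\alpha_c=0.5401\ldots$, and $E>E_0$ exactly when $\vartheta<0.0179\ldots$.
\item For such $\vartheta$ the blocks are $\{1,\dots,5\}$ and $\{6\}$. Being unique, the maximiser is continuous in the shape. So all nearby shapes with $\theta_1<\theta_5$ are regular, with $\kappa=(1+\alpha_1)/2$.
\item If $\vartheta=1/k$ and $k\to\infty$, the expression in braces is at most $u+v+1-2^v+O(1/k)$, and tends to $u+v+1-2^v$ when $u<1$. Therefore $E_0/L\to1$, whereas $E/L\to1+\delta$.
\end{itemize}

\subsection{Proof strategy}

Section \ref{counts} gives a weighted first moment for each generation of the tree. Every entry of the table is seen in every generation, and this gives the upper bounds. For the lower bounds we count factorisations near the optimal array $(x_{ij})$, and show that few of them share a product. Sections \ref{pfmain} and \ref{pfsharp} carry this out.

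Two factorisations can overlap in many ways besides sharing their first few factors. We need to know that no such overlap creates a new bottleneck. This is Proposition \ref{flag}. We prove it, together with Theorem \ref{opt}, in Section \ref{pfopt}, which uses only Lemma \ref{basic} from the intervening sections. Section \ref{further} proves Proposition \ref{generic}.

From prime number theory we use the estimates of Chebyshev and Mertens, and the following sieve bound (see \cite{Tbook}). For $z\ge y^2\ge4$, the number of integers up to $z$ with no prime factor $\le y$ is $\asymp z/\log y$.

\section{A family of weighted counts}\label{counts}

\subsection{The weights}

The definitions give, for $j\le k$,
\begin{equation}\label{rel}
\lambda_j=(W_j/w_j)^{\alpha_j},\qquad\lambda_{j+1}=(W_{j+1}/w_j)^{\alpha_j}.
\end{equation}

\begin{lem}\label{basic}
For any $\alpha\in\Delta$ with $\alpha_k>0$:
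\begin{enumerate}
\item[(i)] $w_1\ge\dots\ge w_k=w_{k+1}$, and $w_j=w_{j+1}$ if $\alpha_j=\alpha_{j+1}$;
\item[(ii)] $W_{j+1}>w_j$ for $j<k$, and $W_{k+1}=w_k$;
\item[(iii)] $c_{j+1}/c_j=(W_j/W_{j+1})^{1-\alpha_j}$;
\item[(iv)] $1<\lambda_i\le k+1$ for $i\le k$, and all $w_j$ and $x_{ij}$ are $\asymp1$.
\end{enumerate}
\end{lem}

\begin{proof}
The bounds on $\lambda_i$ are clear. Parts (ii) and (iii) follow from \eqref{rel}. So does $w_{j+1}/w_j=\lambda_{j+1}^{1/\alpha_j-1/\alpha_{j+1}}$ for $j<k$, which gives (i). By (ii), $W_{j+1}\ge W_j/2$, and by (i), $w_j\ge W_j/(k+1)$. This gives (iv).
\end{proof}

For $0\le j\le k$ put $y_{ij}:=c_iW_{\max(i,j+1)}$, the sum of the entries $x_{is}$ with $s>j$. For a real array $r$ define
\[U_j(r):=\sum_i\Big(\sum_{s\le j}r_{is}\log x_{is}+\sum_{s>j}r_{is}\log y_{ij}\Big).\]
Let $\mu_j$ be the value of $U_j$ at $r_{is}=x_{is}\ell_i$, and let
\[M_j:=X\exp\Big(\sum_{i=1}^k(\lambda_i-1)\ell_i-\sum_{s\le j}L_s\Big).\]

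\begin{lem}\label{ident}
We have $\sum_{j=0}^k\rho_jU_j(r)=0$ for every $r$. Also $M_je^{-\mu_j}=Xe^{-E+K_j}$ for $0\le j\le k$.
\end{lem}

\begin{proof}
The sum equals $U_0+\sum_{j=1}^k\alpha_j(U_j-U_{j-1})$. The coefficient of $r_{is}$ in it is
\[\log\lambda_i+\sum_{i\le j<s}\alpha_j\log\frac{W_{j+1}}{W_j}+\alpha_s\log\frac{w_s}{W_s},\]
which telescopes to zero by \eqref{rel}. Next, $\mu_0=\sum_i\ell_i\lambda_i\log\lambda_i$, so for $j=0$ the second claim is the formula for $E$ in Theorem \ref{opt}. The other cases follow from
\[\mu_{j-1}-\mu_j=\phi_j\sum_{i\le j}c_i\ell_i=K_j-K_{j-1}+L_j.\qedhere\]
\end{proof}

\subsection{First moments}

The next lemma is a local form of the standard mean value bound for multiplicative functions.

\begin{lem}\label{mean}
Let $g\le k$, $z\ge N_g$ and $0<y_1,\dots,y_g\le2(k+1)$. Write $\bO=(\Omega_1,\dots,\Omega_g)$ and $F(m)=\prod_{i\le g}y_i^{\Omega_i(m)}$. There is a random vector $\mathbf Z$ such that, for all $\mathbf r$,
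\[\sum_{m\le z,\ \bO(m)=\mathbf r}F(m)\ll z\exp\Big(\sum_{i\le g}(y_i-1)\ell_i\Big)\,\mathbb P(\mathbf Z=\mathbf r).\]
Moreover $\mathbf Z=(Z,0,\dots,0)+\mathbf Z'$, where $Z$ is Poisson with mean $y_1(L_1+O(1))$ and is independent of $\mathbf Z'$.
\end{lem}

\begin{proof}
For a prime power $p^e$, the vector $\mathbf u=\bO(p^e)$ is either zero or $e$ times a unit vector. For each such $\mathbf u$, Chebyshev's bound gives
\[\sum_{p^e\le v,\ \bO(p^e)=\mathbf u}F(p^e)\log p\ll v\,2^{-|\mathbf u|}.\]
Indeed, if $|\mathbf u|=e\ge1$ the sum is $\ll(2k+2)^ev^{1/e}$, and it is empty unless $v^{1/e}>4(k+1)$. For $m\le z$ we have $\log z\le z/m+\sum_{p^e\mid m}\log p$. Since $F$ is completely multiplicative, the sum in the lemma is therefore
\[\ll\frac z{\log z}\sum_{\mathbf u}2^{-|\mathbf u|}\sum_{m\le z,\ \bO(m)=\mathbf r-\mathbf u}\frac{F(m)}m .\]
Choose $m$ at random among the integers with no prime factor above $z$, with probability proportional to $F(m)/m$. As $F(p)/p\le1/2$, Mertens' estimate shows that the normalising constant is $\ll(\log z)\exp(\sum_i(y_i-1)\ell_i)$. Choose $\mathbf u$ independently, with probability proportional to $2^{-|\mathbf u|}$, and put $\mathbf Z=\bO(m)+\mathbf u$.

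The exponents of the primes in $m$ are independent geometric variables with ratios $F(p)/p$. A geometric variable with ratio $q$ has the law of $\sum_{e\ge1}eZ_e$, with $Z_e$ independent and Poisson of mean $q^e/e$. Let $Z$ be the sum of the terms $e=1$ over the primes of the first range.
\end{proof}

A \emph{$j$-prefix} is a tuple $(n_1,\dots,n_j,n')$ of positive integers with $n_s\le N_s$ and $n'\le N_{j+1}\cdots N_{k+1}$. A factorisation $n=n_1\cdots n_{k+1}$ in the table has an array $r_{is}=\Omega_i(n_s)$, and a $j$-prefix with $n'=n_{j+1}\cdots n_{k+1}$. The forms $U_0,\dots,U_j$ are defined on all $j$-prefixes, on reading $\sum_{s>j}r_{is}$ as $\Omega_i(n')$.

Apply Lemma \ref{mean} to each $n_s$ with the weights $(x_{is})_{i\le s}$, and to $n'$ with the weights $(y_{ij})_{i\le k}$. Since $\sum_{s\le j}x_{is}+y_{ij}=\lambda_i$, we obtain
\begin{equation}\label{first}
\sum_{j\text{-prefixes satisfying }\mathcal G}e^{U_j}\ll M_j\,\mathbb P(\mathcal G).
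\end{equation}
Here $\mathcal G$ is any condition on the values of the $\Omega_i$ at $n_1,\dots,n_j,n'$. On the right these values are replaced by $j+1$ independent random vectors from the lemma.

\section{Proof of Theorem \ref{main}}\label{pfmain}

\subsection{The upper bound}

Fix one factorisation of each $n\in\cA$. Different entries have different $j$-prefixes. The $\rho_j$ sum to $1$, so Lemma \ref{ident}, H\"older's inequality and \eqref{first} give
\[|\cA|=\sum_{n\in\cA}\prod_{j=0}^ke^{\rho_jU_j}\le\prod_{j=0}^k\Big(\sum_{n\in\cA}e^{U_j}\Big)^{\rho_j}\ll\prod_{j=0}^kM_j^{\rho_j}=Xe^{-E}.\]

\subsection{A second moment bound}

Put $c(t):=c_i$ for $t\in(L_{i-1},L_i]$, and $\dist(t):=\min_{0\le i\le k}|t-L_i|$. We call the indices $1,\dots,k+1$ \emph{colours}, and write $w(B):=\sum_{j\in B}w_j$.

A \emph{flag} is a family $\pi=(\pi_t)_{0<t\le L}$ of partitions of the colours with two properties: $\pi_{t'}$ refines $\pi_t$ when $t'>t$, and a colour $j\le k$ is a singleton when $t>L_j$. Let $\pi_t(j)$ be the part containing $j$, and $|\pi_t|$ the number of parts. Define
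\begin{gather*}
f_j(t):=\log\frac{w(\pi_t(j))}{w_j},\qquad J(\pi):=\int_0^L(k+1-|\pi_t|)\dd t,\\
D(\pi):=\int_0^Lc(t)\sum_jw_jf_j(t)\dd t-J(\pi).
\end{gather*}
Each $f_j$ is non-negative, non-increasing and $O(1)$. For $0\le s\le h$, the \emph{standard flag} $\pi^{(s)}$ consists, for $t\in(L_{i-1},L_i]$, of the part $\{\max(i,b_s+1),\dots,k+1\}$ and singletons. It describes two factorisations that share their first $b_s$ factors and are otherwise unrelated.

\begin{prop}\label{flag}
\textup{(i)} Every flag satisfies $D(\pi)\le0$.

\textup{(ii)} For a regular shape $\theta$ there is $\eta=\eta(\theta)>0$ with the following property. For every flag $\pi$ there are $s$ and $d\ge0$ such that $D(\pi)\le-\eta d$, and $\pi_t=\pi_t^{(s)}$ whenever $\dist(t)>d$.
\end{prop}

The proof is in Section \ref{pfopt}. Let $H\ge H_0$, where $H_0\ge3$ is a large constant, and put
\[\cT_i:=\mathbb Z\cap[L_{i-1}+H,L_i-H],\qquad T_i:=|\cT_i|=\ell_i+O(H).\]
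For $t\in\bigcup_i\cT_i$, \emph{cell $t$} is the set of primes with $t-1<\log\log p\le t$. Their reciprocals sum to $1+O(e^{-t})$.

A \emph{profile} $\nu$ is a family of integers $\nu_{tj}\ge0$, indexed by $t\in\cT_i$ and $j\ge i$, for $1\le i\le k$. Its \emph{totals} are $r_{ij}:=\sum_{t\in\cT_i}\nu_{tj}$, and $\nu!:=\prod\nu_{tj}!$. It is \emph{admissible} if $\sum_j\nu_{tj}\le e^{\dist(t)/2}$ for every $t$.

Let $\cB$ be a non-empty set of admissible profiles. Given $\nu\in\cB$, take $\nu_{tj}$ labelled \emph{slots} of cell $t$ and colour $j$, for each $t$ and $j$. A \emph{recolouring} gives each slot a new colour, possibly the same one, so that the new profile also lies in $\cB$. Regard each slot as an edge between its old and new colours. Let $\pi_t$ be the partition into connected components formed by the slots of cell at least $t$. This is a flag, which changes at most $k$ times and only at integers. Put
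\[R(\nu):=\sum_{\text{recolourings}}e^{-J(\pi)},\qquad\Sigma:=\sum_{\nu\in\cB}\frac1{\nu!},\qquad Y:=Xe^{-L-L_1-\dots-L_k}=M_ke^{-\sum_i\lambda_i\ell_i}.\]

\begin{lem}\label{second}
We have $|\cA|\gg Y\Sigma/\max_{\nu\in\cB}R(\nu)$.
\end{lem}

\begin{proof}
\emph{Step 1: configurations.} Fill the slots of some $\nu\in\cB$ with distinct primes from their cells, and let $a_j$ be the product of the primes of colour $j$. We call $\mathbf a=(a_1,\dots,a_{k+1})$ a configuration and write $a=\prod_ja_j$. Each configuration comes from $\nu!$ fillings. Cell $t$ has at most $e^{t/2}$ slots. So the sum of $\prod1/p$ over the fillings of that cell is $\exp(O(e^{-t/2}))$, whether or not repeated primes are allowed. Hence
\[S_1:=\sum_{\mathbf a}1/a\asymp\Sigma.\]
For $j\le k$, admissibility gives $\log a_j\le\sum_{t\le L_j-H}e^{t+(L_j-t)/2}\le\frac12\log N_j$. In the same way $a_{k+1}\le N_k^{1/2}$.

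\emph{Step 2: completing a configuration.} For $j\le k$ choose a prime $P_j\in(N_j/2a_j,N_j/a_j]$; then $P_j>N_j^{1/4}$. Choose an integer $P_{k+1}\le N_{k+1}/a_{k+1}$ which is either a prime above $N_k^{1/4}$ or free of primes $\le N_k$. There are $\asymp N_{k+1}/(a_{k+1}\log N_k)$ such integers. This follows from the sieve bound if $N_{k+1}/a_{k+1}\ge N_k^2$, and from Chebyshev's estimates otherwise. So $\mathbf P=(P_j)$ can be chosen in $\asymp Y/a$ ways, and $n=a\prod_jP_j$ lies in $\cA$.

No prime factor of any $P_j$ lies in a cell, so $n$ determines $a$. Also $n/a$ has at most $k+1$ prime factors $\le N_k$, so $n$ determines $\mathbf P$ up to $O(1)$ choices. Thus $|\cA|$ is at least a constant times the size of the image of the map $(\mathbf a,\mathbf P)\mapsto(a,\mathbf P)$. If $(\mathbf a,\mathbf P)$ and $(\mathbf a',\mathbf P)$ have the same image, then
\begin{equation}\label{close}
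a=a',\qquad|\log(a_j/a_j')|\le k\log2\quad(1\le j\le k+1).
\end{equation}
Let $S_2$ be the sum of $1/a$ over pairs of configurations satisfying \eqref{close}. The Cauchy--Schwarz inequality gives $|\cA|\gg YS_1^2/S_2$.

\emph{Step 3: coincidences.} Given a filling that produces $\mathbf a$, the configuration $\mathbf a'$ is specified by a recolouring. Fix $\nu$ and the recolouring, and write $\sigma(v)$ and $\sigma'(v)$ for the old and new colours of slot $v$. Go through the slots in decreasing order of cell. Call a slot a \emph{pivot} if its edge joins two different components of the graph formed so far. There are $k+1-|\pi_t|$ pivots of cell at least $t$, so the cells of the pivots sum to $J(\pi)$.

If $p_v$ is the prime in slot $v$, then \eqref{close} implies
\[\sum_v(\mathbf e_{\sigma(v)}-\mathbf e_{\sigma'(v)})\log p_v=O(1),\]
where $\mathbf e_j$ are the unit vectors. The pivots form a forest, so their vectors are linearly independent. Once the other primes are fixed, $\log p_v$ is therefore confined to an interval of length $O(1)$ for each pivot $v$. By Chebyshev's bound, the reciprocals of such primes in cell $t$ sum to $O(e^{-t})$. Summing over the other primes contributes $O(1)$, as in Step 1. Hence $S_2\ll\sum_{\nu\in\cB}R(\nu)/\nu!$, and the lemma follows.
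\end{proof}

To estimate $R(\nu)$, fix a flag $\pi$. Independently for each slot, of cell $t$ and colour $j$ say, draw a new colour from $\pi_t(j)$ with probabilities proportional to the weights $w$. Let $p(\pi)$ be the probability that the new profile lies in $\cB$. Put
\[\Xi(\pi):=\sum_i\sum_{t\in\cT_i}\sum_{j\ge i}(\nu_{tj}-x_{ij})f_j(t).\]

\begin{lem}\label{recol}
Suppose that $U_k$, evaluated at the totals, varies by at most $\omega$ over $\cB$. Then the recolourings with flag $\pi$ contribute at most $e^{\omega+D(\pi)+\Xi(\pi)}p(\pi)$ to $R(\nu)$.
\end{lem}

\begin{proof}
Take such a recolouring, with new totals $r'$. Since $r$ and $r'$ have the same row sums, it is drawn with probability
\[\exp\Big(U_k(r')-U_k(r)-\sum_{t,j}\nu_{tj}f_j(t)\Big).\]
So there are at most $p(\pi)\exp(\omega+\sum\nu_{tj}f_j(t))$ of them. The $f_j$ are non-negative and non-increasing, and $x_{ij}=c_iw_j$. Hence $\sum\nu_{tj}f_j(t)\le\Xi(\pi)+\int_0^Lc(t)\sum_jw_jf_j(t)\dd t$.
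\end{proof}

\subsection{The lower bound}

Take $H=H_0+2\log((k+1)L)$. Let $\cB$ consist of the profiles with totals $r_{ij}=\lfloor x_{ij}T_i\rfloor$ such that
\begin{equation}\label{barrier}
\sum_{t'\in\cT_i,\ t'\le t}(\nu_{t'j}-x_{ij})\le0\qquad\text{for all $i$, $j$ and }t\in\cT_i.
\end{equation}
They are admissible, because no cell has more than $(k+1)L$ slots.

Fix $i$ and $j$ with $T_i\ge1$. The sequences $(\nu_{tj})_{t\in\cT_i}$ with sum $r_{ij}$, weighted by $\prod_t1/\nu_{tj}!$, have total weight $T_i^{r_{ij}}/r_{ij}!$. Each has a cyclic shift satisfying \eqref{barrier}: start just after the largest partial sum, counting the empty one. So at least a fraction $1/T_i$ of the weight satisfies \eqref{barrier}. By Stirling's formula,
\[\log\Sigma\ge\sum_{i,j}x_{ij}(1-\log x_{ij})\ell_i-O(H)=\sum_i\lambda_i\ell_i-\mu_k-O(H).\]
Since $K_k=0$, Lemma \ref{ident} gives $Y\Sigma\ge Xe^{-E-O(H)}$.

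Partial summation and \eqref{barrier} give $\Xi(\pi)\le0$ for every flag. Also $D(\pi)\le0$ by Proposition \ref{flag}(i). Only $O(L^k)$ flags arise from recolourings, so Lemma \ref{recol} with $\omega=0$ gives $R(\nu)\ll L^k$. Lemma \ref{second} now completes the proof of Theorem \ref{main}.\qed

\begin{proof}[Proof of Corollary \ref{anatomy}]
Repeat the proof of the upper bound with all weights of the $i$th range multiplied by $z\in(0,2]$. This gives
\[\sum_{n\in\cA}z^{\Omega_i(n)}\ll Xe^{-E+(z-1)\lambda_i\ell_i}.\]
Take $\log z=\pm\sqrt{(\log L)/L}$. By Markov's inequality, the number of entries with $|\Omega_i(n)-\lambda_i\ell_i|>C'\sqrt{L\log L}$ is $\ll Xe^{-E}L^{O(1)-C'}$. Take $C'$ large and compare with the lower bound.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{pfsharp}

In this section constants may depend on the shape. By Theorem \ref{main} we may assume that $L$ is large. For $0\le s\le h$ put
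\[\gamma_s:=\tfrac12\min(s+1,h),\qquad V_s:=U_{b_s}-\mu_{b_s}-(\kappa-\gamma_s)\log L.\]
We have $\sum_s\rho_{b_s}\gamma_s=\kappa$ and $K_{b_s}=0$. So Lemma \ref{ident} gives
\begin{equation}\label{V}
\sum_{s=0}^h\rho_{b_s}V_s=0,\qquad M_{b_s}e^{-U_{b_s}}L^{-\gamma_s}=Xe^{-E}L^{-\kappa}e^{-V_s}.
\end{equation}
Divide the colours into $h$ \emph{classes}: the blocks, with $k+1$ added to the last. Let $z_u$ be the sum of $r_{1j}$ over the $u$th class.

\begin{lem}\label{invert}
Fix the entries $r_{ij}$ with $i\ge2$, and let $s<h$. Then $(V_0,\dots,V_s)$ is an invertible affine function of $(z_1,\dots,z_s,z_{s+1}+\dots+z_h)$. Its linear part depends only on the shape.
\end{lem}

\begin{proof}
The weights $w_j$ are constant on classes. So the first row of $r$ contributes
\[\sum_{1\le v\le u}z_v\log(c_1w_{b_v})+(z_{u+1}+\dots+z_h)\log(c_1W_{b_u+1})\]
to $U_{b_u}$, for $u<h$. As $c_1W_1=\lambda_1>1$, the value of $V_0$ determines $z_1+\dots+z_h$. As $w_{b_u}\ne W_{b_u+1}$ for $1\le u<h$, the values of $V_1,V_2,\dots$ then determine $z_1,z_2,\dots$ in turn.
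\end{proof}

\subsection{The upper bound}

Fix one factorisation of each entry, and sort the entries by the vector $\xi=(\lfloor V_s\rfloor)_{0\le s\le h}$. For any $s$, the number of entries with a given $\xi$ is at most the number of $b_s$-prefixes satisfying
\[\mathcal G:\quad\lfloor V_u\rfloor=\xi_u\text{ for all }u\le s.\]
Let $s'=\min(s,h-1)$. In \eqref{first}, condition on everything except the Poisson variables $Z$ attached to $n_{b_1},\dots,n_{b_{s'}}$ and $n'$. These are $2\gamma_s$ independent variables with means $\asymp L$. By Lemma \ref{invert}, $\mathcal G$ confines them to $O(1)$ values. Hence $\mathbb P(\mathcal G)\ll L^{-\gamma_s}$. By \eqref{first} and \eqref{V}, the number of these prefixes is $\ll Xe^{-E}L^{-\kappa}e^{-\xi_s}$.

Choosing the best $s$ for each $\xi$ gives
\[|\cA|\ll Xe^{-E}L^{-\kappa}\sum_\xi e^{-\max_s\xi_s}.\]
By \eqref{V}, only vectors with $-1<\sum_s\rho_{b_s}\xi_s\le0$ occur. All the $\rho_{b_s}$ are positive, so these vectors satisfy $|\xi|\ll1+\max_s\xi_s$. The sum is therefore $O(1)$.

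\subsection{The lower bound}

Suppose that the shape is regular. We apply Lemma \ref{second} with a different set of profiles.

\emph{Step 1: the totals.} Rows with $\ell_i=0$ are set to zero and ignored. Let $m$ be the number of remaining entries in an array. Let $\cR$ be the set of integer arrays with
\[|r_{ij}-x_{ij}\ell_i|\le C_1\sqrt L\quad\text{for all }i,j,\qquad|V_s(r)|\le C_1\quad\text{for all }s.\]
If $C_1$ is large then $|\cR|\gg L^{(m-h)/2}$. To see this, choose all entries except $r_{1,b_1},\dots,r_{1,b_h}$ within $\sqrt L$ of $x_{ij}\ell_i$. Solve $V_0=\dots=V_{h-1}=0$ for the other $h$ entries by Lemma \ref{invert}, and round them. Then $V_h=O(1)$ by \eqref{V}.

\emph{Step 2: the profiles.} We choose a small constant $\eps$, then a large constant $C_2$, then a large constant $H$, and finally take $L$ large. Let $\cB$ consist of the profiles with totals in $\cR$ such that
\begin{equation}\label{tube}
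\Big|\sum_{t\in I}(\nu_{tj}-x_{ij})\Big|\le\eps|I|+C_2
\end{equation}
for all $i$, $j$ and every initial or final segment $I$ of $\cT_i$. This implies $\nu_{tj}\ll\dist(t)+C_2$, so the profiles are admissible once $H$ is large.

Given the totals, the weights $1/\nu!$ describe $r_{ij}$ points placed independently and uniformly in $\cT_i$. For large $L$ we have $|r_{ij}/T_i-x_{ij}|\le\eps/2$. By Bernstein's inequality, \eqref{tube} then fails for a given segment with probability at most $2e^{-c(|I|+C_2)}$, where $c=c(\eps)>0$. So for large $C_2$ all these conditions hold with probability at least $1/2$. By Stirling's formula and \eqref{V},
\begin{equation}\label{YS}
Y\Sigma\ge\frac Y2\sum_{r\in\cR}\prod_{i,j}\frac{T_i^{r_{ij}}}{r_{ij}!}\gg\sum_{r\in\cR}L^{-m/2}M_ke^{-U_k(r)}\gg Xe^{-E}L^{-\kappa}.
\end{equation}
It remains to show that $R(\nu)\ll1$ on $\cB$.

\emph{Step 3: one flag.} Let $\pi$ arise from a recolouring, and take $s$ and $d$ from Proposition \ref{flag}(ii). For the flag $\pi^{(s)}$, $t\in\cT_i$ and $j\ge i$, the function $f_j(t)$ equals $\log(y_{i,b_s}/x_{ij})$ if $j>b_s$, and zero otherwise. Therefore
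\[\Xi(\pi^{(s)})=(U_{b_s}-\mu_{b_s})-(U_k-\mu_k)+O(1)=(\gamma_h-\gamma_s)\log L+O(1).\]
On $\cT_i$, the difference between the functions $f_j$ of $\pi$ and of $\pi^{(s)}$ is monotone and bounded in terms of $k$. It vanishes where $\dist(t)>d$. So it is a linear combination of indicators of initial and final segments of length at most $2d+1$, with coefficients of total size $O_k(1)$. If $\eps$ is small enough, \eqref{tube} gives $\Xi(\pi)\le\Xi(\pi^{(s)})+\eta d/2+O(1)$. By Lemma \ref{recol} with $\omega=2C_1$, the contribution of $\pi$ to $R(\nu)$ is
\begin{equation}\label{contrib}
\ll e^{-\eta d/2}L^{\gamma_h-\gamma_s}p(\pi).
\end{equation}

\emph{Step 4: summing over flags.} The $O(L^k)$ flags with $d>L_1/4$ contribute $o(1)$ in total. For the others we claim that $p(\pi)\ll L^{\gamma_s-\gamma_h}$. This is trivial if $s\ge h-1$, so let $s<h-1$.

Consider the slots of colour $k+1$ whose cell lies in $(L_1/4,3L_1/4)$. By \eqref{tube} there are $\gg L$ of them if $\eps$ is small. At these cells $\pi_t=\pi_t^{(s)}$, so their new classes are independent, with a fixed law of full support on $\{s+1,\dots,h\}$. Condition on the new colours of all other slots. By Lemma \ref{invert}, the new totals can lie in $\cR$ for only $O(1)$ values of the class counts. These counts are multinomial with $h-s$ categories, so each value has probability $\ll L^{-(h-s-1)/2}$. This proves the claim.

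Thus \eqref{contrib} is $\ll e^{-\eta d/2}$. A flag with $d\le n$ changes only at integers within $n+1$ of some $L_i$, so there are $O((n+1)^k)$ such flags. Hence $R(\nu)\ll1$. Lemma \ref{second} and \eqref{YS} complete the proof.\qed

\section{Optimal factorisations: proofs of Theorem \ref{opt} and Proposition \ref{flag}}\label{pfopt}

\begin{proof}[Proof of Theorem \ref{opt}]
Let $\alpha$ be any maximiser. Suppose that $\alpha_k=0$, and raise the first zero coordinate $\alpha_j$ to a small $\eps>0$. Then $\lambda_j$ increases by $2^\eps-1<\eps$. For $i<j$ we have $\partial\lambda_i/\partial\lambda_{i+1}=(\lambda_{i+1}/\lambda_i)^{1/\alpha_i-1}\le1$, so $\lambda_i$ increases by no more than this. Hence $\cE$ increases, which is a contradiction. So $\alpha_k>0$.

Where $\alpha_k>0$, put $u_j=\log\lambda_j$. Then $u_j=\alpha_jG(u_{j+1}/\alpha_j)$ with $G(v)=\log(1+e^v)$. By \eqref{rel}, the partial derivatives of this expression in $u_{j+1}$ and $\alpha_j$ are $W_{j+1}/W_j$ and $\phi_j/W_j$. Hence
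\begin{equation}\label{grad}
\frac{\partial\lambda_i}{\partial\alpha_j}=c_i\phi_j\quad(i\le j),\qquad\frac{\partial\cE}{\partial\alpha_j}=K_{j-1}-K_j.
\end{equation}
Suppose that $\alpha_1=\dots=\alpha_b=1>\alpha_{b+1}$. Then $c_1=\dots=c_b=1/w_b$. So for $i\le b$ we have $c_i\phi_b=\phi(1,W_{b+1}/w_b)\ge2\log2>1$, and lowering $\alpha_b$ increases $\cE$. Thus $\alpha_1<1$.

We may therefore raise $\alpha_1,\dots,\alpha_j$ by a common small amount, and also lower them if $\rho_j>0$. The derivative in this direction is $-K_j$, so \eqref{kkt} holds.

Along any line segment in $\Delta\cap\{\alpha_k>0\}$,
\begin{equation}\label{conv}
u_j''=G'\,u_{j+1}''+\alpha_jG''\,\big((u_{j+1}/\alpha_j)'\big)^2.
\end{equation}
So every $u_j$ and $\lambda_j$ is convex, and $\cE$ is concave. Suppose that $\alpha$ satisfies \eqref{kkt}. For any other point $\tilde\alpha$, partial summation gives $\nabla\cE(\alpha)\cdot(\tilde\alpha-\alpha)=-\sum_j\tilde\rho_jK_j\le0$. So $\alpha$ is a maximiser.

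On a segment joining two maximisers $e^{u_1}$ must be affine, because $\ell_1>0$. As $u_1$ is convex, it is then constant. If $u_j$ is constant, \eqref{conv} shows that $u_{j+1}/\alpha_j$ is constant, and hence so are $\alpha_j$ and $u_{j+1}$. Uniqueness follows by induction.

Finally, $u_i$ is homogeneous of degree one in $\alpha$. Euler's identity and \eqref{grad} give $\lambda_i\log\lambda_i=\sum_{j\ge i}\alpha_jc_i\phi_j$. Therefore
\[\sum_i\ell_i\lambda_i\log\lambda_i=\sum_j\alpha_jL_j+\sum_j\rho_jK_j=\sum_j\alpha_jL_j,\]
which gives the formula for $E$.
\end{proof}

As $\alpha_1<1$, the $c_i$ are strictly increasing. The constraints $K_j\ge0$ involve primes of all sizes together. The next two lemmas show that they survive the removal of the small primes.

\begin{lem}\label{calc}
Fix $m_0\ge1$, and put $\Theta(m)=(m\log m-m_0\log m_0)/(m-m_0)$. Then $\log\Theta(m)/\log m$ is strictly decreasing for $m>m_0$.
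\end{lem}

\begin{proof}
Write $u=\log m_0\ge0$, $v=\log(m/m_0)>0$ and $\beta(v)=v/(1-e^{-v})\ge1$. Then $\Theta=u+\beta(v)$, and we must show that $(u+v)\beta'<\Theta\log\Theta$. Since $1/\beta(v)=\int_0^1e^{-vz}\dd z$, the function $\log\beta$ is strictly concave and vanishes at $0$. So $v\beta'<\beta\log\beta$. Also $\beta'\le1$, because $\beta(v)-v=v/(e^v-1)$ decreases. Hence
\[(u+v)\beta'<u+\beta\log\beta\le(u+\beta)\log(u+\beta).\qedhere\]
\end{proof}

Let $\{a,\dots,b\}$ be a block and $a\le q\le b$. Put
\[g_{iq}:=\sum_{j=\max(i,a)}^q(c_i\phi_j-1)\qquad(1\le i\le q).\]
Since $K_{a-1}=0$, we have $\sum_{i\le q}g_{iq}\ell_i=K_q\ge0$.

\begin{lem}\label{cross}
If $i<q$ and $g_{iq}\ge0$, then $g_{i+1,q}>0$. Consequently $\sum_{p<i\le q}g_{iq}\ell_i\ge0$ for $1\le p\le q$, with strict inequality if $L_p<L_q$.
\end{lem}

\begin{proof}
For $i<a$ the first claim holds because $c_{i+1}>c_i$. For $i\ge a$ put $m=W_i/w_b$ and $m_0=W_{q+1}/w_b\ge1$. All weights in the block equal $w_b$, and $c_iw_b=m^{\alpha_b-1}$ by \eqref{rel}. The sum defining $g_{iq}$ has $m-m_0$ terms and telescopes to
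\[g_{iq}=(m-m_0)\big(m^{\alpha_b-1}\Theta(m)-1\big).\]
This has the sign of $\log\Theta(m)/\log m-(1-\alpha_b)$. As $m$ decreases with $i$, Lemma \ref{calc} gives the first claim.

If $g_{iq}\ge0$ for some $i\le p$, then $g_{iq}>0$ for all $i>p$, and the second claim follows. Otherwise $\sum_{i\le p}g_{iq}\ell_i<0$, as $\ell_1>0$, and the remaining sum exceeds $K_q\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flag}(i)]
Call a colour \emph{linked} at $t$ if it is not the largest element of its part of $\pi_t$. There are $k+1-|\pi_t|$ linked colours. The set of them shrinks as $t$ grows, and each satisfies $L_j\ge t$. Let $B_j(t)$ be the set of elements of $\pi_t(j)$ larger than $j$. Telescoping within each part gives
\begin{equation}\label{linked}
D(\pi)=\int_0^L\sum_{j\text{ linked at }t}\big[c(t)\,\phi\big(w_j,w(B_j(t))\big)-1\big]\dd t.
\end{equation}
We show that the colours of each block $I=\{a,\dots,b\}$ contribute at most zero.

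Let $j$ be the $v$th largest linked colour of $I$ at $t$. Then $B_j(t)$ contains at most $v-1$ linked colours of $I$. The rest of $B_j(t)$ is either a single unlinked colour of $I$, or a set of colours above $b$. Since $w_b\le W_{b+1}$, in both cases
\begin{equation}\label{wb}
w(B_j(t))\le(v-1)w_b+W_{b+1}=W_{b-v+2}.
\end{equation}
The function $\phi$ is strictly increasing in each variable. So the term of $j$ in \eqref{linked} is at most $c(t)\phi_{b-v+1}-1$.

For $j\in I$, let $\tau_j$ be the supremum of the $t$ at which $I$ has at least $b-j+1$ linked colours, or $0$ if there are none. One of these colours is at most $j$, so $\tau_j\le L_j$. The contribution of $I$ is thus at most
\[\Gamma(\tau):=\sum_{j\in I}\int_0^{\tau_j}(c(t)\phi_j-1)\dd t,\]
and $\tau$ lies in the polytope $\Pi:=\{0\le\tau_a\le\dots\le\tau_b,\ \tau_j\le L_j\text{ for all }j\}$.

As $c$ is non-decreasing, $\Gamma$ is convex, so it suffices to consider the vertices of $\Pi$. At a vertex, each maximal run $\tau_p=\dots=\tau_q$ of equal coordinates has value $0$ or $L_p$, since otherwise it could be moved in both directions. Because $K_b=K_{a-1}$,
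\begin{equation}\label{runs}
-\Gamma(\tau)=\sum_{\text{runs}}\ \sum_{j=p}^q\int_{\tau_p}^{L_j}(c(t)\phi_j-1)\dd t.
\end{equation}
A run of value $0$ starts at $p=a$ and contributes $K_q\ge0$. A run of value $L_p$ contributes $\sum_{p<i\le q}g_{iq}\ell_i$, which is non-negative by Lemma \ref{cross}. Hence $\Gamma\le0$ on $\Pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flag}(ii)]
We first find the cases of equality. Suppose that \eqref{runs} vanishes at a vertex. By regularity, a run of value $0$ must be all of $I$. By Lemma \ref{cross}, a run of value $L_p$ must have $L_p=L_q$. So the vertex is $0$ or $(L_j)_{j\in I}$. By convexity, all zeros of $\Gamma$ in $\Pi$ lie on the segment between these two points. Regularity gives $L_b>L_1$, so $c$ is not constant on $(0,L_b)$ and $\Gamma$ is not affine on that segment. Hence its endpoints are the only zeros.

Now let $D(\pi)=0$. In each block, either no colour is ever linked, or every colour $j$ is linked for all $t<L_j$. In the second case equality holds in \eqref{wb} for almost every $t$. This says that $B_j(t)=\{j+1,\dots,k+1\}$, so the second case also holds for all later blocks. Thus $\pi$ agrees almost everywhere with a standard flag.

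Encode a flag by the vector $\zeta$ that records, for each $i$ and each partition, the measure of the set of $t\in(L_{i-1},L_i]$ at which $\pi_t$ is that partition. Any non-negative vector supported within the support of $\zeta$, and with the same sums $\ell_i$, also comes from a flag. So the vectors $\zeta/L$ fill a finite union of polytopes which depends only on the shape. The function $D$ is linear in $\zeta$. It is non-positive on these polytopes and vanishes only at the vectors $\zeta^{(s)}$ of the standard flags. Each polytope therefore contains at most one zero, which is a vertex. It follows that, for some $\eta(\theta)>0$,
\[D(\pi)\le-\eta d,\qquad\text{where }d:=\min_s\|\zeta-\zeta^{(s)}\|_1.\]
Take the minimising $s$. The flag $\pi$ is monotone, and $\pi^{(s)}$ is constant on $(L_{i-1},L_i]$. So the set of $t$ in this interval with $\pi_t=\pi_t^{(s)}$ is itself an interval, of length at least $\ell_i-d$. It contains every $t\in(L_{i-1},L_i]$ with $\dist(t)>d$.
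\end{proof}

\section{Further properties of the optimal factorisations}\label{further}

For $j\ge2$ we have
\begin{equation}\label{diag}
c_j\phi_j-1=g_{jj}>0.
\end{equation}
Otherwise Lemma \ref{cross} would give $g_{ij}<0$ for all $i<j$, and hence $K_j<0$.

\begin{proof}[Proof of Proposition \ref{generic}]
We may assume that $\theta_1<\theta_2$. If $K_1>0$ then $b_1\ge2$, so $\theta_1<\theta_{b_1}$. If such a shape is not regular, then $K_j=0$ for $h+1$ indices $j\ge2$, namely $b_1,\dots,b_h$ and one more. Fix these indices. Each $K_j$ is a linear form in $\ell_1,\dots,\ell_j$ with coefficients smooth in $\alpha$, and its last coefficient is positive by \eqref{diag}. So the equations express $h+1$ of the $\ell_i$ as smooth functions of the other $k-h-1$ and of $\alpha_{b_1},\dots,\alpha_{b_h}$. The exceptional vectors $(\ell_i)\in\mathbb R^k$ thus lie in finitely many smooth images of open subsets of $\mathbb R^{k-1}$. They form a null cone, so the exceptional shapes form a null set.

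Now let $2\le k\le15$. Put $q=w_1$, which lies in $[1/16,1/2)$ by Lemma \ref{basic}, and put $S(q)=\phi(q,1-q)$. Then $K_1=(q^{-\alpha_1}S(q)-1)\ell_1$. Define $\beta_0$ by $2^{\beta_0}\log2=1$. For $j=k$, \eqref{diag} reads $2^{\alpha_k}\log2>1$, so $\alpha_1>\beta_0$. It is enough to show that $q^{-\beta_0}S(q)\ge1$ on $[1/16,1/2]$.

We have $qS'(q)/S(q)=1+\log(1-q)/S(q)$. This decreases, because $-\log(1-q)/q$ increases and $S(q)/q$ decreases. So $\log(q^{-\beta_0}S(q))$ is concave in $\log q$, and we need only check the endpoints. The value of $q^{-\beta_0}S(q)$ is $1$ at $q=1/2$, and is $S(1/16)/(\log2)^4=1.01\ldots$ at $q=1/16$.
\end{proof}

\end{document}
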